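\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist{leftmargin=7mm}

\title[A short computation of virtual volumes]{A short computation of the virtual volumes of strata of differentials with simple poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
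\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ua}{\underline{a}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\begin{abstract}
Sauvaget computed the virtual volumes of strata of differentials with simple poles and residue conditions by an induction on the genus and on the number of zeros, and found an integrable hierarchy for minimal strata. We give short proofs of these three results. They rest on one divisor relation, proved here by a local calculation, and on the one-point $\lambda_g$ integral. The induction on the number of zeros comes from Euler's identity for a determinant of divisor classes. The hierarchy comes from an integration by parts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Strata with residue conditions}
Fix $g\geq 0$, $n\geq 1$, and a possibly empty vector $\rho=(\rho_1,\ldots,\rho_\ell)$ of integers at least $2$, with sum $m$. Let $\mu=(k_1,\ldots,k_n)$ be a vector of positive integers with sum $|\mu|$, such that the {\em defect}
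$$
e=2g-2+n+m-|\mu|
$$
is non-negative. We call $\mu$ {\em complete} if $e=0$. The markings $x_1,\ldots,x_n$ of a curve in $\oM_{g,n+m}$ are the {\em marked zeros}. The other markings are the {\em marked poles}, and they are divided into $\ell$ {\em groups} of sizes $\rho_1,\ldots,\rho_\ell$. Let $R(\rho)\subset\CC^m$ be the space of vectors with sum zero on each group.

Let $E\to\oM_{g,n+m}$ be the vector bundle of sections $\eta$ of $\omega_C(x_{n+1}+\ldots+x_{n+m})$ with residues in $R(\rho)$. It is an extension of the trivial bundle $R(\rho)$ by the Hodge bundle $\EE$. The stratum $\cH_g(\mu,\rho)\subset E$ is defined by the conditions that $C$ is smooth, $\eta\neq0$, and $\ord_{x_j}\eta\geq k_j-1$ for $j\leq n$. Its closure is $\oH_g(\mu,\rho)$. If $\mu$ is complete, then these inequalities are equalities and every marked pole is a simple pole.

\subsection{Virtual volumes}
Put $\nu=2g+m-\ell\geq 1$, and let $\xi=c_1(\mathcal{O}(1))$ on $\PP E$. For a complete $\mu$ and $1\leq i\leq n$, consider
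\begin{equation}\label{for:def}
a(\mu,\rho)=\int_{\PP\oH_g(\mu,\rho)}\xi^{\nu-1}\prod_{j\leq n,\ j\neq i}k_j\psi_j .
\end{equation}

\begin{proposition}[see Section~\ref{ssec:relation}]\label{prop:indep}
The integral~\eqref{for:def} is the same for all $i$.
\end{proposition}

Up to an explicit factor, $a(\mu,\rho)$ is the {\em virtual volume} defined in~\cite{Sau25}. For empty $\rho$ it gives the Masur--Veech volume, by~\cite{CMSZ}. These numbers are collected in the polynomials
\begin{equation}\label{for:gen}
\ua(\mu)=\sum_{(g,\rho)}\frac{t_{\rho_1}\cdots t_{\rho_\ell}}{\ell!}\,a(\mu,\rho)\in\QQ[t_2,t_3,\ldots],
\end{equation}
where the sum runs over the pairs for which $\mu$ is complete. We write $\ua_k$ for $\ua((k))$.

\subsection{The two inductions and the hierarchy}
We prove Theorems~1.5, 1.6 and~1.8 of~\cite{Sau25}, for all genera and all residue conditions. The first one determines the volumes of minimal strata. Define $B_j\in\QQ[t_2,t_3,\ldots]$, with $B_j=0$ for $j<0$, by
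$$
\sum_{j\geq 0}B_jz^j=\frac{z/2}{\sinh(z/2)}\,\exp\left(t_2z^2+t_3z^3+\ldots\right).
$$

\begin{theorem}\label{thm1}
Let $\cF(z)=1+\sum_{k\geq1}k\,\ua_kz^{k+1}$. Then $B_j=[z^j]\,\cF^j/j!$ for all $j\geq0$.
\end{theorem}

The second one reduces every stratum to minimal strata. Let $H(z)=z^{-1}+\sum_{k\geq1}h_kz^k$, where the $h_k$ are formal variables, and set $\cH_{\{i\}}=H(z_i)$. Define polynomials $h_{k,l}\in\QQ[h_1,h_2,\ldots]$ and an operator $D_2$ by
\begin{gather*}
\cH_{\{i,j\}}=\frac{z_iH'(z_i)-z_jH'(z_j)}{H(z_j)-H(z_i)}-1=\sum_{k,l\geq1}h_{k,l}\,z_i^kz_j^l,\\
D_2(f_1,f_2)=\sum_{k,l\geq 1}h_{k,l}\,\frac{\partial f_1}{\partial h_k}\frac{\partial f_2}{\partial h_l}.
\end{gather*}
For $|I|>2$, set $\cH_I=\frac{1}{2(|I|-1)}\sum D_2(\cH_{I'},\cH_{I''})$, summing over the ordered decompositions $I=I'\sqcup I''$ into non-empty subsets.

\begin{theorem}\label{thm2}
Let $\ev$ be the substitution $h_k\mapsto k\,\ua_k$. Then every $\mu$ satisfies
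$$
\ua(\mu)=\frac1{|\mu|}\ev\left([z_1^{k_1}\cdots z_n^{k_n}]\,\cH_{\{1,\ldots,n\}}\right).
$$
\end{theorem}

The third one describes the dependence on the variables $t_i$.

\begin{theorem}\label{thm3}
The series $u(x)=\sum_{k\geq1}\ua_kx^{1-k}$ satisfies
$$
\partial_{t_2}u=\frac{1}{1-u''+(u/x)'},\qquad
\partial_{t_i}u=\partial_{t_2}u\cdot\partial_{t_{i-1}}(-u'+u/x)\quad\text{for } i\geq3.
$$
\end{theorem}

\begin{remark}
Besides evident misprints, such as the exponent of $\xi$ and the missing plus sign in $\cH_{\{i\}}$, we have made two necessary corrections to the statements of~\cite{Sau25}.
\begin{itemize}
\item Theorem~1.6 is printed there with $h_k\mapsto 2k\,\ua_k$ and the factor $1/(2|\mu|)$. This would give $\ua((2,2))=3\ua_3+\ua_1^2$. The correct value, listed just after that theorem, is $3\ua_3+\ua_1^2/2$.
\item Theorem~1.8 is printed with $u$ in place of $u/x$. Its first equation would then give $\partial_{t_2}\ua_3=\ua_2$, whereas Theorem~\ref{thm1} gives $\partial_{t_2}\ua_3=\ua_1$. Our first equation is exactly the recursion for $\partial_{t_2}\ua_k$ obtained in~\cite[Section~5]{Sau25}.
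\end{itemize}
\end{remark}

\subsection{Earlier work and method}
The holomorphic cases of Theorems~\ref{thm1} and~\ref{thm2} are due to Sauvaget~\cite{Sau18} and to Chen--M\"oller--Sauvaget--Zagier~\cite{CMSZ}. In general, the only proofs that we know are those of~\cite{Sau25}, whose method was recently adapted to spin components in~\cite{BPV}. They have three substantial inputs, none of which is assumed here.
\begin{itemize}
\item All three proofs use the induction formulas of~\cite{Sau19}, which depend on the description of the closures of strata in~\cite{BCGGM}. We work on $E$ rather than $\PP E$ and multiply by $\lambda_g$ {\em before} studying the boundary. The degenerations that remain are described by a primitive of $\eta$ on a planar domain, and the one relation that we need can then be proved directly. Theorem~\ref{thm1} follows by the telescoping argument of~\cite{Sau18,Sau25}.
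\item The proof of Theorem~\ref{thm2} uses $\psi$-integrals on Hurwitz spaces with any number of zeros, and their reorganization through sums over trees in~\cite{CMSZ}. We replace the product of $\psi$-classes by a determinant, for which only collisions of two zeros contribute. A short conservation law then identifies the resulting recursion with the $D_2$-recursion.
\item The proof of Theorem~\ref{thm3} uses a second boundary formula, for the vanishing of a residue, and a genus $0$ count from~\cite{CSS,BR}. We show that Theorem~\ref{thm3} is a formal consequence of Theorem~\ref{thm1}.
\end{itemize}

Apart from textbook facts on $\oM_{g,n}$ (see~\cite{ACG}), we use two results. The first is Mumford's relation $c(\EE)c(\EE^\vee)=1$, which gives $\lambda_g^2=0$ for $g>0$~\cite{Mum}. The second is the formula of Faber--Pandharipande~\cite{FP}:
\begin{equation}\label{for:FP}
\int_{\oM_{g,1+m}}(-1)^g\lambda_g\,\psi_1^{2g-2+m}=[z^{2g}]\,\frac{z/2}{\sinh(z/2)}\qquad(2g+m\geq2).
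\end{equation}
It is stated there for $m=0$, and the string equation gives the other cases.

\section{Strata of differentials and their boundary}

Chow groups have rational coefficients, and subvarieties are closed and irreducible. We abbreviate $\oH_g(\mu,\rho)$ to $\oH(\mu)$. The vector $\mu$ need not be complete.

\subsection{Pairing with $\lambda_g$}
Pull-back is an isomorphism from the Chow group of $\oM_{g,n+m}$ to that of $E$. Let $0^!$ be its inverse. For a cycle $V$ on $E$ and a class $\alpha$ on $\oM_{g,n+m}$, put
$$
\langle V,\alpha\rangle=\int_{\oM_{g,n+m}}(-1)^g\lambda_g\,\alpha\cdot 0^![V].
$$

\begin{definition}
A node is {\em balanced} if it is separating and each group of poles lies entirely on one side of it. An irreducible component of $(C,\eta)$ is {\em null} if $\eta$ vanishes identically on it. A subvariety of $E$ is {\em admissible} if, at its general point, $C$ is of compact type and every null component is rational, carries no marked pole, and has only balanced nodes.
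\end{definition}

By the residue theorem, the period of a differential in $E$ along the vanishing cycle of a balanced node is zero.

\begin{lemma}\label{lem:pairing}
Let $\alpha$ be a class on $\oM_{g,n+m}$.
\begin{enumerate}
\item If a subvariety $V\subset E$ is not admissible, then $\langle V,\alpha\rangle=0$.
\item We have $\int_{\PP\oH(\mu)}\xi^{\nu-1}\alpha=\langle\oH(\mu),\alpha\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta$ be the gluing map for the dual graph of the general curve of $V$, and lift $V$ to a subvariety $V'\subset\zeta^*E$. If the graph is not a tree, then $\zeta^*\lambda_g=0$. Otherwise $\zeta^*\lambda_g=\prod_v\lambda_{g_v}$, and $V'$ lies in the subbundle $F$ of differentials that vanish on the null components. So $0^![V']$ is a multiple of the top Chern class of $\zeta^*E/F$.

This quotient is an extension of a trivial bundle $R(\rho)/R'$ by the Hodge bundles of the null components. Here $R'$ is defined by the vanishing of the residues at all marked poles and nodes of these components. By Mumford's relation, the product of its top Chern class with $\prod_v\lambda_{g_v}$ is zero unless all null components are rational and $R'=R(\rho)$. The last equality says that they carry no marked pole and that their nodes are balanced.

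(2) Write $[\PP\oH(\mu)]=\sum_{j\geq0}\xi^j\beta_j$, with $\beta_j$ pulled back from $\oM_{g,n+m}$. The bundle $E$ has rank $\nu-g$ and Segre class $c(\EE^\vee)$. Hence $\xi^{\nu-1+j}$ pushes forward to $(-1)^g\lambda_g$ for $j=0$, and to $0$ for $j>0$. The left-hand side is therefore $\int(-1)^g\lambda_g\alpha\beta_0$.

The pull-back of $\xi$ to the complement of the zero section of $E$ vanishes. So $[\oH(\mu)]$ and the pull-back of $\beta_0$ differ by a cycle on the zero section. As $\nu>0$, no subvariety of the zero section is admissible, and (1) concludes.
\end{proof}

\subsection{Dimensions of strata}
Let $\kappa=(k_1,\ldots,k_{n_0})$ and $p=(p_1,\ldots,p_r)$ be vectors of positive integers, with $r\geq 1$ and $n_0+r\geq3$. Let $\cP(\kappa;p)$ be the space of smooth rational curves $(Z,x_1,\ldots,x_{n_0},y_1,\ldots,y_r)$ with an exact differential $d\varphi$, up to scale, such that $\varphi$ has polar divisor $\sum p_vy_v$ and $\ord_{x_j}d\varphi\geq k_j-1$. Its {\em defect} is the number of remaining zeros of $d\varphi$, namely $e_0=|p|+r-2+n_0-|\kappa|$.

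\begin{lemma}\label{lem:transverse}
Consider either the restriction of $E$ to the curves with a given dual graph, or the space of smooth pointed rational curves with an exact differential having poles of given orders. Near a point where no marked zero lies on a null component, the $\sum(k_j-1)$ equations $\ord_{x_j}\eta\geq k_j-1$ have independent differentials. The orders equal $k_j-1$ on a dense subset of the solutions.
\end{lemma}

\begin{proof}
We break up the zeros, as in~\cite{KZ}. Near $x_j$, write $\eta=d(z^K)$ with $K\geq k_j$. For small $\varepsilon$, the equation
$$
z^K=\tilde z^K+\varepsilon_{K-1}\tilde z^{K-1}+\ldots+\varepsilon_1\tilde z
$$
identifies an annulus around $x_j$ with an annulus in the $\tilde z$-plane, by a map close to the identity. Replace the $z$-disc by the $\tilde z$-disc, and mark $\tilde z=0$. The differential extends to the new disc as the derivative of the right-hand side, and nothing changes elsewhere. Its first $k_j-1$ coefficients at $x_j$ are the free parameters $i\varepsilon_i$ with $i<k_j$. This proves the first claim. For the second, vary only $\varepsilon_{k_j}$ when $K>k_j$.
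\end{proof}

Counting equations, we see that the following spaces are smooth (or empty), with
\begin{equation}\label{for:dim}
\dim\cH_g(\mu,\rho)=\nu+n+e-1,\qquad\dim\cP(\kappa;p)=n_0+e_0-2.
\end{equation}
For nodal curves without null components, the first dimension drops by the number of nodes.

The fibers of $\cP(\kappa;p)\to\cM_{0,n_0+r}$ are open subsets of projective spaces. On each component this map is thus either generically injective, or has fibers of positive dimension. Let $[\cP(\kappa;p)]$ be the cycle on $\oM_{0,n_0+r}$ obtained by adding the closures of the images of the components of the first kind.

\subsection{Boundary components}
The following objects are the simple back-bone graphs of~\cite{Sau25}, with numbered edges.

\begin{definition}
A {\em star} $\Gamma$ consists of a rational {\em center} joined by one node to each of $r\geq1$ numbered {\em branches}, together with:
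\begin{itemize}
\item a decomposition $\{1,\ldots,n\}=S\sqcup L_1\sqcup\ldots\sqcup L_r$ of the marked zeros among the center and the branches, with $|S|+r\geq3$;
\item genera $g_1+\ldots+g_r=g$, and a distribution $\rho^1,\ldots,\rho^r$ of the groups of poles among the branches;
\item positive integers $p_1,\ldots,p_r$ such that each $\mu^v=(p_v,\mu_{L_v})$ has non-negative defect $e_v$ with respect to $(g_v,\rho^v)$.
\end{itemize}
\end{definition}

The defect $e_0$ of $\cP(\mu_S;p)$ satisfies $e_0+e_1+\ldots+e_r=e$. Under the gluing map $\zeta$ of $\Gamma$, the bundle $E$ pulls back to the direct sum of the corresponding bundles of the branches. So we can define a cycle on $E$ by
$$
[\Gamma]=\zeta_*\Big([\cP(\mu_S;p)]\times\prod_{v=1}^r[\oH_{g_v}(\mu^v,\rho^v)]\Big).
$$
By~\eqref{for:dim} it has dimension $\dim\oH(\mu)-1$. Both $\lambda_g$ and $0^!$ are multiplicative. Hence, if $\zeta^*\alpha=\alpha_0\otimes\ldots\otimes\alpha_r$, then
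\begin{equation}\label{for:product}
\langle[\Gamma],\alpha\rangle=\Big(\int_{[\cP(\mu_S;p)]}\alpha_0\Big)\prod_{v=1}^r\langle\oH_{g_v}(\mu^v,\rho^v),\alpha_v\rangle.
\end{equation}
The weights in~\eqref{for:gen} are those of an exponential generating series in the groups of poles. So, after summing over $(g,\rho)$ with these weights, a sum of products~\eqref{for:product} over all $g_v$ and $\rho^v$ becomes a product of generating series.

\begin{lemma}\label{lem:boundary}
Let $V\subset\oH(\mu)$ be admissible, with general point $(C,\eta)$.
\begin{enumerate}
\item Suppose that $V$ has codimension $1$ and that $k_i\leq \ord_{x_i}\eta\leq\infty$. Then either $C$ is smooth, or $V$ is a component of $[\Gamma]$ for a star with $i\in S$.
\item Suppose that $\mu$ is complete and that $C$ has a balanced node. Then $C$ has a null component $Z$ which, as a pointed curve, varies in a family of dimension at most $n_Z-2$. Here $n_Z$ is the number of the points $x_1,\ldots,x_n$ lying on $Z$.
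\end{enumerate}
\end{lemma}

\begin{proof}
Write $(C,\eta)$ as the limit at $\tau=0$ of a holomorphic family $(C_\tau,\eta_\tau)$ in $\cH_g(\mu,\rho)$. On each irreducible component, dividing $\eta_\tau$ by a suitable power of $\tau$ gives a non-zero limit, which is $\eta$ if the component is not null. (This is the elementary construction behind the twisted differentials of~\cite{BCGGM}.) These limits have no residue at balanced nodes, so they are exact on null components. Their order $o_j$ at $x_j$ is at least $k_j-1$. Let $o',o''$ be their orders on the two sides of a node. By the argument principle, $o'+o''+2$ is the number of zeros of $\eta_\tau$ tending to that node, so it is non-negative. There are countably many choices for all these orders, so one choice occurs on a dense subset of $V$. We fix it.

(1) Cut $C$ at all nodes of null components. For each resulting piece $v$, regard as marked zeros the points $x_j$ and the cut nodes at which its limit differential is regular. Let $n_v$ be their number, and let $e_v$ be the defect computed from the actual orders. The groups of poles are not split, so each piece has its own number $\nu_v$, and $\sum\nu_v=\nu$. By~\eqref{for:dim}, the piece varies in dimension at most $\nu_v+n_v+e_v-1-c_v$. Here $c_v=1$ for a null piece, and $c_v$ is the number of nodes of the piece otherwise. Comparing degrees gives
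$$
\sum_ve_v=e-\sum_j(o_j-k_j+1)-\sum_{\text{cut nodes}}(o'+o''+2).
$$
So a cut node contributes to $\sum(n_v+e_v)$ its number of regular sides minus $o'+o''+2$. This is at most $1$, with equality only if $\{o',o''\}=\{p-1,-p-1\}$ for some $p\geq1$. There is one more piece than there are cut nodes. Hence
$$
\dim V\leq\dim\oH(\mu)-\sum_vc_v-\sum_j(o_j-k_j+1).
$$
If $x_i$ is not on a null component, then $o_i\geq k_i$. So all $c_v$ vanish and $C$ is smooth. If $x_i$ is on a null component, then this is the only null component, the other pieces are smooth, and all the bounds above are attained. This says that $V$ is a component of some $[\Gamma]$ with $i\in S$.

(2) All zeros of $\eta_\tau$ are now marked, so $o'+o''=-2$ at every node. A balanced node has no residue, so one of its sides is regular and the other is a pole of order at least $2$. The polar side lies on a null component. Start from such a component, and keep crossing nodes from the regular side to the polar side. As the dual graph is a tree, we end on a null component $Z$ with poles at all its nodes. Its limit differential lies in a space $\cP(\kappa;p)$ with $n_0=n_Z$ and $e_0=0$, and~\eqref{for:dim} applies.
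\end{proof}

\subsection{The divisor relation}\label{ssec:relation}
The next formula is the part of the induction formula of~\cite{Sau19} that is detected by $\lambda_g$. The same multiplicities occur for genus $0$ maps in~\cite{Gat,KLZ}.

\begin{proposition}\label{prop:relation}
Let $\mu'$ be obtained from $\mu$ by raising $k_i$ by $1$. For every class $\alpha$,
\begin{equation}\label{for:relation}
\langle\oH(\mu),k_i\psi_i\,\alpha\rangle=\langle\oH(\mu'),\alpha\rangle+\sum_{\Gamma\colon i\in S}\frac{p_1\cdots p_r}{r!}\,\langle[\Gamma],\alpha\rangle,
\end{equation}
where the first term on the right is omitted if $\mu$ is complete.
\end{proposition}

\begin{proof}
On $\oH(\mu)$, the coefficient of $z^{k_i-1}dz$ in $\eta$ at $x_i$ is a section $\sigma$ of the $k_i$-th power of the cotangent line. Its divisor represents $k_i\psi_i[\oH(\mu)]$, and only its admissible components matter. By Lemma~\ref{lem:transverse}, those with smooth general curve add up to $[\oH(\mu')]$. By Lemma~\ref{lem:boundary}(1), the others are components of $\sum_{i\in S}[\Gamma]$. Each component occurs $r!$ times in this sum, once for each numbering of the branches.

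Let $b_0$ be a general point of any such component, with center $(Z,d\varphi^0)$. It remains to show that $b_0\in\oH(\mu)$ and that $\sigma$ vanishes there to order $p_1\cdots p_r$. By Lemma~\ref{lem:transverse}, all the prescribed orders of zeros on the center and on the branches are exact at $b_0$.

\smallskip
{\em Step 1: a primitive of $\eta$.} Choose a coordinate $y$ on $Z$ in which the markings and the nodes $y_v$ are finite. On the $v$-th branch, choose a small coordinate disc $|z_v|<1$ centered at the node. Plumbing by $z_v(y-y_v)=q_v$ gives a chart of $\oM_{g,n+m}$, and hence a chart of $E$ around $b_0$.

When no $q_v$ vanishes, the curve contains the planar domain $\{|y-y_v|>|q_v|\text{ for all }v\}$. The nodes are balanced, so $\eta$ has a primitive on this domain. Cauchy's formula splits it into one term for each boundary circle:
$$
\eta=df,\qquad f=\sum_{v=1}^r\sum_{j\geq1}c_{v,j}\,\frac{q_v^j}{(y-y_v)^j},\qquad c_{v,j}=\frac1{2\pi\sqrt{-1}\,j}\oint_{|z_v|=1/2}\frac{\eta}{z_v^j}.
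$$
The last formula shows that the $c_{v,j}$ are holomorphic on the whole chart. For $q=0$, they are the Taylor coefficients of a primitive of $\eta$ on the $v$-th branch. In particular $c_{v,p_v}(b_0)\neq0$.

\smallskip
{\em Step 2: the conditions on the center.} To a point $b$ of the chart and a vector $\varphi=(\varphi_{v,j})_{1\leq j\leq p_v}\in\CC^{|p|}$, attach the function
$$
f_{b,\varphi}=\sum_v\Big(\sum_{j\leq p_v}\frac{\varphi_{v,j}}{(y-y_v)^j}+\varphi_{v,p_v}\sum_{j>p_v}\frac{c_{v,j}}{c_{v,p_v}}\,\frac{q_v^{j-p_v}}{(y-y_v)^j}\Big).
$$
For the vector $\varphi(b)=(c_{v,j}q_v^j)$ this is $f$. For $q=0$ it is the rational function with principal parts $\varphi$. The conditions $\ord_{x_l}df_{b,\varphi}\geq k_l-1$ for $l\in S$ form a linear system $M(b)\varphi=0$, holomorphic in $b$.

By the definition of $[\cP(\mu_S;p)]$, the kernel of $M(b_0)$ is the line spanned by $\varphi^0$. Choose $|p|-1$ rows of $M$ that are independent at $b_0$. Their common kernel defines a holomorphic map from the chart to $\PP^{|p|-1}$, which agrees with $b\mapsto[\varphi(b)]$ on $\cH_g(\mu,\rho)$. Near $b_0$, we may therefore identify $\oH(\mu)$ with the closure of the graph of $[\varphi(b)]$ over $\cH_g(\mu,\rho)$.

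\smallskip
{\em Step 3: equations of the closure.} Normalize $\varphi_{1,p_1}=1$. All $\varphi_{v,p_v}$ are units near $(b_0,[\varphi^0])$. Where no $q_v$ vanishes, the graph is given by
\begin{gather}
\begin{gathered}
M(b)\varphi=0,\qquad\ord_{x_l}\eta\geq k_l-1\quad(l\notin S),\\
c_{v,j}\,\varphi_{v,p_v}=c_{v,p_v}\,q_v^{p_v-j}\varphi_{v,j}\quad(j<p_v),
\end{gathered}\label{for:eq1}\\
\frac{c_{1,p_1}}{\varphi_{1,p_1}}\,q_1^{p_1}=\ldots=\frac{c_{r,p_r}}{\varphi_{r,p_r}}\,q_r^{p_r}.\label{for:eq2}
\end{gather}
If $\gamma$ is the common value in~\eqref{for:eq2}, then $\varphi(b)=\gamma\varphi$, and so $f=\gamma f_{b,\varphi}$.

On $\{q=0\}$, the equations~\eqref{for:eq1} are those defining $\cP(\mu_S;p)$ and the strata of the branches. Their differentials are independent by Lemma~\ref{lem:transverse}. Hence~\eqref{for:eq1} defines a manifold on which $q_1,\ldots,q_r$ are part of a coordinate system. After multiplying each $q_v$ by a unit, \eqref{for:eq2} cuts out the product of a polydisc with the curve
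$$
q_1^{p_1}=\ldots=q_r^{p_r}=\gamma.
$$
The locus $\gamma\neq0$ is dense in this product, so the product is the closure of the graph. In particular $b_0\in\oH(\mu)$.

The differential $d\varphi^0$ has order exactly $k_i-1$ at $x_i$, so $\sigma$ is $\gamma$ times a unit. On the curve above, $\gamma$ is a finite map of degree $p_1\cdots p_r$ that vanishes only at the origin. Its order there is thus $p_1\cdots p_r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
Let $j\neq i$. By Lemma~\ref{lem:pairing}(2), we can compute~\eqref{for:def} by applying~\eqref{for:relation} at $x_j$, with $\alpha=\prod_{l\neq i,j}k_l\psi_l$. All defects vanish, so $\cP(\mu_S;p)$ has dimension $|S|-2$. If $i\notin S$, then the center carries $|S|-1$ factors of $\alpha$, and the star contributes $0$. What remains is a sum over the stars with $i,j\in S$, which is symmetric in $i$ and $j$.
\end{proof}

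\section{Induction on the genus}

We now prove Theorem~\ref{thm1}. The cases $j=0,1$ are trivial, so fix $j\geq2$ and take $n=1$. For $1\leq k\leq j-1$, set
$$
I_k=\sum_{(g,\rho)\colon 2g+m=j}\frac{t_{\rho_1}\cdots t_{\rho_\ell}}{\ell!}\,\big\langle\oH_g((k),\rho),\psi_1^{j-1-k}\big\rangle.
$$
We have $\oH_g((1),\rho)=E$, so $I_1=B_j$ by~\eqref{for:FP}. By Lemma~\ref{lem:pairing}(2), we have $I_{j-1}=\ua_{j-1}$.

For $k\leq j-2$, apply~\eqref{for:relation} with $\alpha=\psi_1^{j-2-k}$. If we place $x_1$ at infinity, a point of $\cP((k);p)$ is given by
$$
\varphi=\frac{P(y)}{\prod_v(y-y_v)^{p_v}},\qquad\deg P\leq|p|-k,\quad P(y_v)\neq0,
$$
with the polynomial $P$ taken up to scale. So $[\cP((k);p)]$ is $[\oM_{0,r+1}]$ if $|p|=k$, and is zero otherwise. The integral of $\alpha$ over $\oM_{0,r+1}$ is $1$ if $r=j-k$, and is zero otherwise. When both conditions hold we have $e_0=r-1=e$, so all branches are complete. Put $A(z)=\sum_{p\geq1}p\,\ua_pz^p$. Then~\eqref{for:product} gives
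$$
kI_k=I_{k+1}+\frac{[z^k]A^{j-k}}{(j-k)!}.
$$
This also holds for $k=j-1$ if we set $I_j=0$. Divide by $k!$ and sum over $k$. The sum telescopes, and we get
$$
B_j=\sum_{k=1}^{j-1}\frac{[z^k]A^{j-k}}{k!\,(j-k)!}=[z^j]\,\frac{(1+zA)^j}{j!}.
$$
Since $\cF=1+zA$, this is Theorem~\ref{thm1}.\qed

\section{Induction on the number of zeros}

In this section $\mu$ is complete, and $\langle\alpha\rangle$ stands for $\langle\oH(\mu),\alpha\rangle$.

\subsection{Volumes as determinants}
For a non-empty $I\subset[n]=\{1,\ldots,n\}$, let $\Lambda_I$ be the lattice of divisors $d=\sum_{j\in I}d_jx_j$ of degree $0$. Define a quadratic form on $\Lambda_{[n]}$, with values in $A^1(\oM_{g,n+m})$, by
$$
Q(d)=\sum_{j=1}^nd_j^2\,\psi_j-\sum_\delta d(\delta)^2\,[\delta].
$$
Here $\delta$ runs over the boundary divisors whose node is balanced, and $d(\delta)$ is the degree of $d$ on one side of the node. Put
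$$
\Delta_I=\det(Q|_{\Lambda_I})\in A^{|I|-1}(\oM_{g,n+m}),\qquad\Delta_{\{i\}}=1.
$$
The form $Q$ is Hain's expression~\cite{Hai} for twice the pull-back of the theta divisor, with the unbalanced divisors deleted. We need only three elementary properties.

\begin{enumerate}[label=(\alph*)]
\item {\em If $\zeta$ glues pieces $v$ along balanced nodes, then $\zeta^*Q(d)=\sum_vQ_v(d^v)$.} Here the nodes of a piece count as marked zeros, and $d^v$ gives each node the degree of $d$ beyond it. Indeed, $\zeta^*[\delta]$ is the sum of the boundary divisors of type $\delta$ in the factors, plus $-\psi'-\psi''$ for each glued node of type $\delta$.
\item {\em In genus $0$ without poles, $Q=0$.} Indeed, $\psi_i+\psi_j$ is the sum of the boundary divisors separating $x_i$ from $x_j$. So $Q(x_i-x_j)=0$, and these values determine $Q$.
\item {\em If $x_i$ and $x_j$ lie on the same rational piece without poles, then $x_i-x_j$ is in the radical of $\zeta^*Q$.} This follows from (a) and (b), because $x_i-x_j$ induces the zero divisor on all other pieces.
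\end{enumerate}

\begin{proposition}\label{prop:det}
Let $J(I)=\langle\Delta_I\prod_{j\in[n]\setminus I}\psi_j\rangle$. For $|I|\geq2$ we have
\begin{equation}\label{for:euler}
(|I|-1)\,J(I)=\sum_{i\in I}J(I\setminus\{i\}).
\end{equation}
Consequently, $|\mu|\,a(\mu,\rho)=k_1\cdots k_n\,\langle\Delta_{[n]}\rangle$.
\end{proposition}

\begin{proof}
Consider a quadratic form $\sum X_sl_s^2$ on a lattice, where each $l_s$ is a linear form onto $\ZZ$. The derivative of its determinant with respect to $X_s$ is its determinant on $\ker l_s$, as one sees in a basis adapted to $l_s$. Euler's identity for homogeneous polynomials therefore gives
$$
(|I|-1)\,\Delta_I=\sum_{i\in I}\psi_i\,\Delta_{I\setminus\{i\}}-\sum_\delta[\delta]\,\det(Q|_{\Lambda_{I,\delta}}).
$$
Here $\delta$ runs over the balanced divisors with points of $I$ on both sides, and $\Lambda_{I,\delta}=\{d\in\Lambda_I:d(\delta)=0\}$.

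Multiply by $\prod_{j\notin I}\psi_j$ and pair with $\oH(\mu)$. We claim that each $\delta$ contributes $0$. Let $V$ be an admissible component of the intersection of $\oH(\mu)$ with $\delta$, and let $Z$ be given by Lemma~\ref{lem:boundary}(2). If $Z$ carries two points $x_i,x_j$ with $i,j\in I$, then $x_i-x_j\in\Lambda_{I,\delta}$, and the determinant vanishes on $V$ by (c). Otherwise $Z$ carries at least $n_Z-1$ of the classes $\psi_j$ with $j\notin I$. Their product vanishes on $V$, because $Z$ varies in dimension at most $n_Z-2$. This proves~\eqref{for:euler}.

Induction on $|I|$ now gives $J(I)=\sum_{i\in I}J(\{i\})$. By Proposition~\ref{prop:indep}, we have $k_1\cdots k_n\,J(\{i\})=k_i\,a(\mu,\rho)$. Taking $I=[n]$ gives the last claim.
\end{proof}

\subsection{Collisions of two zeros}
For $k,l\geq1$, define the polynomial
$$
G_{k,l}=\sum_{r\geq1}\frac1{r!}\sum_{p_1+\ldots+p_r=k+l-r}\#\cP((k,l);p)\;h_{p_1}\cdots h_{p_r}.
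$$
The count below is that of~\cite[Proposition~2.1]{CMSZ}. We include a proof.

\begin{lemma}\label{lem:count}
We have $(k+l)\,G_{k,l}=h_{k,l}$.
\end{lemma}

\begin{proof}
For a point of $\cP((k,l);p)$ we have $\varphi(x_1)\neq\varphi(x_2)$, since $k+l>\deg\varphi$. Normalize these values to $0$ and $1$. By Riemann's existence theorem, $\varphi\mapsto\varphi^{-1}([0,1])$ is a bijection onto the connected bipartite graphs on the sphere of the following kind. The vertices $x_1,x_2$ have opposite colors and valences $k,l$. All other vertices are leaves. There are $r$ numbered faces, with $2p_1,\ldots,2p_r$ sides.

In such a graph, $r$ edges join $x_1$ to $x_2$. The faces between them come in one of $(r-1)!$ cyclic orders. The $v$-th face contains $i_v-1$ leaves attached to $x_1$ and $j_v-1$ leaves attached to $x_2$, where $i_v+j_v=p_v+1$, $\sum i_v=k$ and $\sum j_v=l$. Hence
$$
\sum_{k,l}G_{k,l}\,z_1^kz_2^l=-\log\Big(1-\sum_{i,j\geq1}h_{i+j-1}z_1^iz_2^j\Big)=-\log\frac{H(z_1)-H(z_2)}{z_1^{-1}-z_2^{-1}}.
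$$
Applying $z_1\partial_{z_1}+z_2\partial_{z_2}$ to the right-hand side gives $\cH_{\{1,2\}}$.
\end{proof}

Introduce variables $s_1,s_2,\ldots$, the degree operator $N=\sum s_k\partial_{s_k}$, and the series
$$
\Phi=\sum_{n\geq1}\frac1{n!}\sum_{\mu=(k_1,\ldots,k_n)}|\mu|\,\ua(\mu)\,s_{k_1}\cdots s_{k_n}.
$$
For a polynomial $P$ in $h_1,h_2,\ldots$, let $P(\partial_s\Phi)$ be the result of substituting $\partial_{s_p}\Phi$ for each $h_p$.

\begin{proposition}\label{prop:Phi}
We have
\begin{equation}\label{for:dual}
(N-1)\,\Phi=\frac12\sum_{k,l\geq1}h_{k,l}(\partial_s\Phi)\,s_ks_l.
\end{equation}
\end{proposition}

\begin{proof}
Let $n\geq2$. Proposition~\ref{prop:det} with $I=[n]$ gives
$$
(n-1)\,|\mu|\,a(\mu,\rho)=\sum_{i=1}^n\Big(\prod_{j\neq i}k_j\Big)\,\langle k_i\psi_i\,\Delta_{[n]\setminus\{i\}}\rangle.
$$
Apply~\eqref{for:relation} to the $i$-th term. A star with $|S|=1$ contributes $0$ by~\eqref{for:dim}, and a star with $|S|\geq3$ contributes $0$ by (c). So $S=\{i,j\}$ for some $j\neq i$.

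Use the basis $(x_l-x_j)_{l\neq i,j}$ of $\Lambda_{[n]\setminus\{i\}}$. For $l\in L_v$, the divisor $x_l-x_j$ induces $x_l-y_v$ on the $v$-th branch, and $0$ on the other branches. By (a) and (b), the matrix of $\zeta^*Q$ is block diagonal. Its determinant is the product of the full determinants of the branches. By~\eqref{for:product} and Proposition~\ref{prop:det} applied to the branches, the star contributes
$$
\frac{k_j}{r!}\;\#\cP((k_i,k_j);p)\,\prod_{v=1}^r|\mu^v|\,a(\mu^v,\rho^v).
$$
Summing over all the data gives $(N-1)\Phi=\sum_{k,l}l\,G_{k,l}(\partial_s\Phi)\,s_ks_l$. Symmetrize in $k,l$ and apply Lemma~\ref{lem:count}.
\end{proof}

\subsection{Comparison with the $D_2$-recursion}
Define $\Psi$ like $\Phi$, with $[z_1^{k_1}\cdots z_n^{k_n}]\cH_{[n]}$ in place of $|\mu|\,\ua(\mu)$. Its linear part is $\sum h_ks_k$. As in~\cite{CMSZ}, the definition of the series $\cH_I$ can be written as
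\begin{equation}\label{for:HJ}
(N-1)\,\Psi=\tfrac12D_2(\Psi,\Psi).
\end{equation}
This is a Hamilton--Jacobi equation. The argument below is the classical conservation of energy along its characteristics.

\begin{proof}[Proof of Theorem~\ref{thm2}]
We first show that $\Psi$ also satisfies~\eqref{for:dual}. Consider the derivation $X=N-D_2(\Psi,\cdot)$ and the series
$$
W=(N-1)\Psi,\qquad\widetilde W=\frac12\sum_{k,l}h_{k,l}(\partial_s\Psi)\,s_ks_l.
$$
Applying $\partial_{s_p}$ to~\eqref{for:HJ} gives $X(\partial_{s_p}\Psi)=0$. Since $Xs_k=s_k$, it follows that $X\widetilde W=2\widetilde W$. Applying $N$ to~\eqref{for:HJ} gives $NW=D_2(\Psi,W+\Psi)=D_2(\Psi,W)+2W$, that is, $XW=2W$.

The operator $D_2(\Psi,\cdot)$ raises the degree in $s$. So if $W-\widetilde W$ were non-zero, its lowest homogeneous part would have degree $2$. But $W$ and $\widetilde W$ both have quadratic part $\frac12\sum h_{k,l}s_ks_l$. Hence $W=\widetilde W$.

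Equation~\eqref{for:dual} contains no derivative with respect to the $h_k$, so it also holds for $\ev(\Psi)$. It expresses the part of degree $n\geq2$ of a solution in terms of the parts of lower degree. The solutions $\Phi$ and $\ev(\Psi)$ have no constant term and the same linear part $\sum k\,\ua_ks_k$. So they are equal.
\end{proof}

\section{The hierarchy for minimal strata}

Finally, we deduce Theorem~\ref{thm3} from Theorem~\ref{thm1}. Put
$$
w=x\,\cF(1/x)=x+\sum_{k\geq1}k\,\ua_kx^{-k}.
$$
Then $w=x-x(u/x)'=x-u'+u/x$ and $w'=1-u''+(u/x)'$. So we have to prove
\begin{equation}\label{for:goal}
w'\,\partial_{t_2}u=1,\qquad w'\,\partial_{t_i}u=\partial_{t_{i-1}}w\quad(i\geq3).
\end{equation}

For a power series $f$ in $x^{-1}$ and $j\geq0$, define the moment $M_j(f)=[x^0]\,fw^j/j!$. If $f$ has leading term $cx^{-j}$, then $M_j(f)=c/j!$. So $f$ is determined by its moments. Theorem~\ref{thm1} says that $M_j(1)=B_j$. By definition we have $\partial_{t_i}B_j=B_{j-i}$, and hence
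$$
M_j(\partial_{t_i}w)=\partial_{t_i}M_{j+1}(1)=B_{j+1-i}.
$$
Now integrate by parts, using $\partial_{t_i}w=-x\,(\partial_{t_i}u/x)'$:
$$
M_j(w'\,\partial_{t_i}u)=[x^{-1}]\,\frac{\partial_{t_i}u}{x}\left(\frac{w^{j+1}}{(j+1)!}\right)'=M_{j+1}(\partial_{t_i}w)=B_{j+2-i}.
$$
For $i=2$ these are the moments of $1$, and for $i\geq3$ they are the moments of $\partial_{t_{i-1}}w$. This proves~\eqref{for:goal}.\qed

\begin{remark}
In the variable $\theta=\log x$, the first flow reads $\partial_{t_2}w=w_{\theta\theta}/w_\theta^2$. It is classical that exchanging $w$ and $\theta$ turns this into the heat equation (see~\cite{BK}). The proof above is a formal version of that transformation.
\end{remark}

\end{document}
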